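# SHARP BROADENING OF NON-GAUSSIAN WAVEPACKETS IN THE NONCOMMUTATIVE PLANE

Claude

*Autonomous unpublished manuscript*

**Abstract:**
Noncommutativity is known to broaden a Gaussian wavepacket. We prove, for every value of the noncommutativity parameter $\theta$, that the Gaussian effect is the sharp lower bound in two infinite-dimensional classes of non-Gaussian packets $e^{-V}$. The first part treats rotationally symmetric packets with $\nabla^2V\ge0$. For an explicit subclass we show further that every convex measure of width grows monotonically with $\theta$, and an example shows that this fails in general. The second part proves the same sharp bound without any symmetry, under two-sided bounds on the curvature of $V$. Both classes obey a sharp Golden–Thompson type inequality, although $V$ need not split into kinetic and potential terms.

**Introduction:** Field theories on Non-Commutative (NC) spaces describe D-branes in a background two-form field, and non-locality is their characteristic feature [1]. In the plane it is encoded in the Moyal product

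$$(f*g)(x)=e^{\frac{i\theta}{2}\epsilon_{ij}\partial_{x_i}\partial_{y_j}}f(x)g(y)\big|_{y=x},\qquad [x_1,x_2]_*=i\theta,\quad\theta>0. \tag{1}$$

The Weyl correspondence $f\mapsto\hat f$ turns (1) into the operator product, with $\int f\,d^2x=2\pi\theta\,\mathrm{Tr}\hat f$.

The $*$-product of two narrow Gaussians is a wide one, a fact that underlies NC solitons [2]. Ghosh [3] observed that a single packet is broadened as well. He extended a packet $e^{-V}$ to

$$f_\theta=(e^{-V})_{NC}=1-V+\tfrac12V*V-\dots, \tag{2}$$

and for $V=x^2/\Delta^2$ he found, to $O(\theta^2)$, the width

$$\Delta_{NC}^2=\Delta^2\Big(1+\frac{\theta^2}{3\Delta^4}\Big). \tag{3}$$

We define $f_\theta$ non-perturbatively as the Weyl symbol of $e^{-\hat V}$. For a Gaussian this is the known $*$-exponential of the oscillator [4],

$$f_\theta=\frac{e^{-x^2/\Delta_{NC}^2}}{\cosh\alpha},\qquad \Delta_{NC}^2=\Delta^2h(\alpha),\qquad h(\alpha)=\alpha\coth\alpha,\qquad\alpha=\frac{\theta}{\Delta^2}. \tag{4}$$

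So the resummation of (3) is not new. Our question is what happens to non-Gaussian packets, for which no closed formula is available.

The closest results come from quantum statistical mechanics, with $\theta$ in the role of $\hbar$. The Wigner–Kirkwood expansion [5] is only asymptotic. The Golden–Thompson inequality [6] gives $\int f_\theta\le\int e^{-V}$ when $V=V_1(x_1)+V_2(x_2)$. The Berezin–Lieb inequality [7] is general, but it involves the anti-Wick symbol in place of $V$. The Brascamp–Lieb path integral estimates [8], the trace monotonicity of Harrell and Stubbe [9] and Łuczka's quantum equipartition theorem [10] rely on a quadratic kinetic term. Entropic Gaussian extremality theorems [11] compare quantum states with one another, rather than with the commutative packet.

We write $\langle U\rangle_\theta=\int Uf_\theta/\int f_\theta=\mathrm{Tr}\,\hat Ue^{-\hat V}/Z$, where $Z=\mathrm{Tr}\,e^{-\hat V}$, and define the *broadening ratio*

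$$R=\tfrac12\langle x\cdot\nabla V\rangle_\theta . \tag{5}$$

Integration by parts gives $R=1$ for every commutative packet. For a Gaussian, $R=\Delta_{NC}^2/\Delta^2$. For $V=|x|^p$, $R=\langle|x|^p\rangle_\theta/\langle|x|^p\rangle_0$.

We consider packets at least as curved as the Gaussian of width $\Delta$, in senses specified below, and prove

$$\boxed{\;R\ \ge\ \alpha\coth\alpha,\qquad \int f_\theta\ \le\ \frac{\alpha}{\sinh\alpha}\int e^{-V},\qquad \alpha=\frac{\theta}{\Delta^2}.\;} \tag{6}$$

By (4), the Gaussian gives equality in both.

In the first part we prove (6) for rotationally symmetric packets, and obtain the monotonicity law (19) for a subclass. The positivity of a Laguerre sum, due to Feldheim [12], is borrowed. It has been used to bound the lowest eigenvalue of radial Weyl operators [13] and to study Wigner functions of passive states [14]. Here it controls all the level spacings.

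In the second part we prove (6) without symmetry. We use spectral sum rules in the spirit of [9,10,15]. Their weights now have both signs, and the main step is to control the negative ones.

To our knowledge (6) and (19) are new for these classes. The "Master" model of [3] is not discussed here.

**NC effects in rotationally symmetric wavepackets:** Call a function $U$ *admissible* if it is continuous, polynomially bounded and subharmonic, that is, $\nabla^2U\ge0$ as a distribution. Every polynomially bounded convex function is admissible.

In this part $V=V(r)$, $r=|x|$, is admissible and $V/\log r\to\infty$ as $r\to\infty$. We choose $\Delta\in(0,\infty]$ such that

$$\nabla^2V\ge4/\Delta^2 .$$

The choice $\Delta=\infty$, which gives $\alpha=0$ and $h=1$, is always allowed. All the packets $e^{-|x|^p}$, $p>0$, belong to this class.

Let us begin with known material. The Wigner functions of the oscillator states are $W_n=\frac{(-1)^n}{\pi\theta}e^{-x^2/\theta}L_n(2x^2/\theta)$, with generating function

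$$\mathcal G=\sum_nz^nW_n=\frac{e^{-wx^2/\theta}}{\pi\theta(1+z)},\qquad w=\frac{1-z}{1+z}. \tag{7}$$

Put $U_n=\int UW_n$. Since $V$ is radial, $\hat V$ is diagonal in the oscillator basis with eigenvalues $V_n$, so $f_\theta=2\pi\theta\sum e^{-V_n}W_n$. For a Gaussian $V_n=(2n+1)\alpha$, and (7) reproduces (4).

Mehler's formula for the normalized Hermite functions is

$$\sum_nz^n\psi_n(y)^2=\frac{e^{-wy^2}}{\sqrt{\pi(1-z^2)}}. \tag{8}$$

Comparing $\mathcal G/(1-z)$ with a product of two such series gives the positivity statement of [12,14]:

$$\overline W_n\equiv\frac1{n+1}\sum_{j\le n}W_j=\frac1{\theta(n+1)}\sum_{j\le n}\psi_j\Big(\frac{x_1}{\sqrt\theta}\Big)^2\psi_{n-j}\Big(\frac{x_2}{\sqrt\theta}\Big)^2\ge0. \tag{9}$$

Thus $\overline W_n$ is a probability density.

Differentiating (7), one finds

$$\partial_z[(1-z)\mathcal G]=\frac2{1+z}\Big(\frac{wx^2}\theta-1\Big)\mathcal G=\frac{\theta\,\nabla^2\mathcal G}{2(1-z)}=\frac{2\theta\,\partial_\theta\mathcal G}{1+z}.$$

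The coefficients of $z^n$, together with the scaling form of $W_n$, give

$$W_{n+1}-W_n=\tfrac\theta2\nabla^2\overline W_n, \tag{10}$$

$$2\theta\partial_\theta W_n=-\nabla\cdot(xW_n)=(n+1)(W_{n+1}-W_n)+n(W_n-W_{n-1}). \tag{11}$$

We now turn to the new results. By (9) and (10), every admissible $U$ satisfies

$$\delta U_n\equiv U_{n+1}-U_n=\frac\theta2\int\overline W_n\,\nabla^2U\ \ge0. \tag{12}$$

In particular the half-spacings $t_n=\frac12\delta V_n$ obey $t_n\ge\alpha$. Set $p_n=e^{-V_n}/Z$ and $q_n=(n+1)(p_n-p_{n+1})$. Then $q_n\ge0$, $\sum q_n=1$, and

$$\frac{f_\theta}{\int f_\theta}=\sum_np_nW_n=\sum_nq_n\overline W_n. \tag{13}$$

Hence $f_\theta\ge0$, and $\langle\cdot\rangle_\theta$ is a true probability average. Appendix A shows that the series below converge absolutely and may be differentiated termwise in $\theta$. It also shows that $\int Uf_\theta\to\int Ue^{-V}$ as $\theta\to0$ for admissible $U$.

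By (11),

$$e_n\equiv\theta\partial_\theta V_n=\tfrac12(x\cdot\nabla V)_n=(n+1)t_n+nt_{n-1}.$$

Since $p_n=e^{2t_n}p_{n+1}$ and $h$ is increasing,

$$R=\sum_np_ne_n=\sum_n(n+1)t_n(p_n+p_{n+1})=\sum_nq_nh(t_n)\ \ge\ h(\alpha). \tag{14}$$

Next, $\theta\partial_\theta\log\int f_\theta=1-R$ and $\theta\partial_\theta\log(\sinh\alpha/\alpha)=h(\alpha)-1$. So $(\sinh\alpha/\alpha)\int f_\theta$ is nonincreasing in $\theta$, and letting $\theta\to0$ gives the second inequality in (6).

Finally, $W_0>0$ and $V$ is not harmonic, so $t_0>0$ and $q_0>0$. Equality in (14) therefore forces $t_0=\alpha$, which by (12) means $\nabla^2V=4/\Delta^2$. This is our first main result:

*Every packet of this class obeys (6) for all $\theta>0$. Equality holds only for $V=x^2/\Delta^2+\mathrm{const}$. In particular $R>1$ always.*

There is also a comparison principle. Suppose $V$ and $\tilde V$ belong to the class and $V-\tilde V$ is subharmonic. By (12), $p_n/\tilde p_n$ is nonincreasing, while $U_n$ is nondecreasing. Chebyshev's association inequality then gives $\sum p_nU_n\le\sum\tilde p_nU_n$ for all admissible $U$. Comparing with Gaussians and taking $U=x^2$, we get

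$$\frac4{\Delta^2}\le\nabla^2V\le\frac4{\Delta_1^2}\quad\Longrightarrow\quad\theta\coth\frac\theta{\Delta_1^2}\le\langle x^2\rangle_\theta\le\theta\coth\frac\theta{\Delta^2}. \tag{15}$$

The ratio $R$ is adapted to the packet. We now ask when *all* admissible measures of width increase. Differentiate $\langle U\rangle_\theta=\sum p_nU_n$, using (11), the relation $\theta\partial_\theta p_n=-p_n(e_n-R)$, and $U_n=U_0+\sum_{N<n}\delta U_N$. This yields

$$\theta\partial_\theta\langle U\rangle_\theta=\sum_NT_N\,\delta U_N,\qquad T_N=\frac{N+1}2(p_N+p_{N+1})-\sum_{n>N}p_n(e_n-R). \tag{16}$$

Let $J_N=(N+1)p_{N+1}$ and $P_N=\sum_{n>N}p_n$, so that $\sum_{n>N}q_n=J_N+P_N$. Let $\bar h_N$ be the $q$-weighted mean of $h(t_n)$ over $n>N$. The rearrangement used in (14) gives

$$\sum_{n>N}p_ne_n=t_NJ_N+\bar h_N(J_N+P_N).$$

We also have $q_N=J_N(e^{2t_N}-1)$, and the identity $\frac12(e^{2t}+1)-t-h(t)=\frac12(e^{2t}-1)h'(t)$. Therefore

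$$T_N=\tfrac12q_Nh'(t_N)+J_N\big(h(t_N)-\bar h_N\big)+P_N\big(R-\bar h_N\big). \tag{17}$$

If $t_n$ is nonincreasing in $n$, the last two terms are nonnegative. Appendix B proves that $t_n$ is nonincreasing, for every $\theta$, provided $V$ is $C^4$ for $r>0$ and

$$V'''(r)\le0,\qquad\big(r^4V'''(r)\big)'\le0. \tag{18}$$

These conditions hold for $r^p$ with $1\le p\le2$, for $\sqrt{c^2+r^2}$, and for their positive combinations.

Since $h''=2(h-1)/\sinh^2t\ge0$, we have $h'(t_N)\ge h'(\alpha)$. Also $T_0\,\delta U_0>0$ unless $U$ is harmonic. Combining (12), (13), (16) and (17), we obtain our second main result:

*Under (18), $\langle U\rangle_\theta$ is strictly increasing on $0\le\theta<\infty$ for every admissible non-harmonic $U$, and*

$$\partial_\theta\langle U\rangle_\theta\ \ge\ \tfrac14h'(\alpha)\,\langle\nabla^2U\rangle_\theta. \tag{19}$$

So increasing $\theta$ spreads the packet at least as fast as a diffusion with coefficient $h'(\alpha)/4$. Integrating (19) with $U=x^2$ gives

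$$\langle x^2\rangle_\theta-\langle x^2\rangle_0\ \ge\ \theta\coth\frac\theta{\Delta^2}-\Delta^2=\frac{\theta^2}{3\Delta^2}+O(\theta^4), \tag{20}$$

with equality for the Gaussian. The shift (3) is thus the leading term of the smallest broadening possible in this class.

Some restriction such as (18) is necessary. Take $V=r^6$ and put $s_n=(2n+1)\theta$. Formula (30) below gives $(x^2)_n=s_n$ and $V_n=s_n^3+5\theta^2s_n$. The Euler–Maclaurin formula $2\theta\sum\phi(s_n)=\int_0^\infty\phi+\frac{\theta^2}6\phi'(0)+O(\theta^4)$ then yields

$$\langle x^2\rangle_\theta=\langle x^2\rangle_0+\Big[\frac{5\,\Gamma(2/3)^2}{\Gamma(1/3)^2}-\frac9{2\,\Gamma(1/3)}\Big]\theta^2+O(\theta^4). \tag{21}$$

The bracket is about $-0.40$. For small $\theta$ the mean square radius of this packet *decreases*, even though (6) shows that $\langle r^6\rangle_\theta>\langle r^6\rangle_0$.

**NC effects in wavepackets without symmetry:** The eigenstates of $\hat V$ are now unknown and $f_\theta$ need not be positive, so a different argument is required. We write $V$ as a superposition of one-dimensional profiles,

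$$V(x)=\int v_\xi(\xi\cdot x)\,d\mu(\xi),\qquad m_\xi\le v_\xi''\le M_\xi. \tag{22}$$

Here $\mu$ is a finite positive measure on the unit circle. The profiles $v_\xi$ are real, $C^2$ and measurable in $\xi$, and the quantities $v_\xi(0),v_\xi'(0),m_\xi,M_\xi$ are $\mu$-integrable. The individual profiles need not be convex. We assume the matrix inequalities

$$\int m_\xi\,\xi\xi^Td\mu\ge m=\frac2{\Delta^2}>0,\qquad\int M_\xi\,\xi\xi^Td\mu\le M, \tag{23}$$

with $M>m$ and

$$M\le49\,m\qquad\text{or}\qquad\theta M\le32. \tag{24}$$

The first alternative places no restriction on $\theta$.

As an example, take a real $V=x^2/\Delta_0^2+\int e^{ik\cdot x}c(k)\,d^2k$, with $c$ integrable and $\int kk^T|c|\,d^2k\le2\eta/\Delta_0^2$. Polar coordinates in $k$ give (22) and (23), with $m=2(1-\eta)/\Delta_0^2$ and $M=2(1+\eta)/\Delta_0^2$. The first alternative in (24) reads $\eta\le24/25$. Thus a Gaussian may be modulated arbitrarily by up to 96% of its curvature, measured in this way.

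We first fix the operators. The Weyl operator of $v(\xi\cdot x)$ is $v(\xi\cdot\hat x)$. By Taylor's formula and (23),

$$\tfrac m4\hat x^2-C\le\hat V\le M\hat x^2+C$$

as quadratic forms on $Q=\{\phi:\hat x_1\phi,\hat x_2\phi\in L^2\}$. So $\hat V$ has an orthonormal eigenbasis $\phi_k\in Q$. Its eigenvalues $E_k$ grow linearly in $k$, and $\|\hat x_i\phi_k\|^2\le C(1+k)$. The operators $F_i=\widehat{\partial_iV}=\int\xi_iv_\xi'(\xi\cdot\hat x)\,d\mu$ obey the same bound. With $p_k=e^{-E_k}/Z$, all the sums below therefore converge absolutely.

Define

$$A=\frac{\hat x_1+i\hat x_2}{\sqrt{2\theta}},\qquad B=\sqrt{\frac\theta2}\,(F_1+iF_2).$$

Then $[A,A^\dagger]=1$ and $[A,\hat V]=B$. In the eigenbasis the second relation reads

$$B_{kl}=2t_{kl}A_{kl},\qquad t_{kl}=\tfrac12(E_l-E_k). \tag{25}$$

To justify (25), let $S_a$ be a one-parameter group of translations. It preserves $Q$, and

$$(E_k-E_l)\langle\phi_k,S_a\phi_l\rangle=\langle S_{-a}\phi_k,(S_{-a}\hat VS_a-\hat V)\phi_l\rangle.$$

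Differentiation at $a=0$ is permitted by the bounds on $v_\xi''$, and gives (25).

Set $\tau_{kl}=\sqrt{p_kp_l}\,|A_{kl}|^2$. From here on, sums run over ordered pairs $k\ne l$ and the indices are suppressed. Averaging $[A,A^\dagger]=1$ gives $\sum(p_k-p_l)|A_{kl}|^2=1$. Also $R=\frac12\mathrm{Re}\langle A^\dagger B+BA^\dagger\rangle$. By (25), these two relations become

$$1=2\sum\tau\sinh t,\qquad R=2\sum\tau\,t\cosh t. \tag{26}$$

As in (14), $R$ is a weighted mean of $h(t)$. However, the weights $2\tau\sinh t$ now have both signs, and the individual $t_{kl}$ need not exceed $\alpha$. The curvature bounds will constrain them on average.

Let $G=\sum g_k|\phi_k\rangle\langle\phi_k|$, with $g_k$ real and rapidly decreasing. Then $X_i=i[\hat x_i,G]$ and $Y_i=i[F_i,G]$ are Hermitian Hilbert–Schmidt operators. In the representation where $\xi\cdot\hat x$ is multiplication by $y$, the kernel of $[v_\xi'(\xi\cdot\hat x),G]$ is the kernel of $[\xi\cdot\hat x,G]$ multiplied by

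$$\frac{v_\xi'(y)-v_\xi'(y')}{y-y'}\in[m_\xi,M_\xi].$$

This multiplication is a self-adjoint operator $D_\xi$ on the Hilbert–Schmidt space, with $m_\xi\le D_\xi\le M_\xi$. Hence $Y=\mathcal HX$, where $\mathcal H=\int\xi\xi^T\otimes D_\xi\,d\mu$. By (23), $m\le\mathcal H\le M$, so

$$\langle Y-mX,\,MX-Y\rangle=\langle X,(\mathcal H-m)(M-\mathcal H)X\rangle\ge0.$$

For Hermitian pairs, $\langle X,Y\rangle=\mathrm{Re}\langle X_1+iX_2,Y_1+iY_2\rangle$. Moreover, by (25),

$$(X_1+iX_2)_{kl}=i\sqrt{2\theta}\,(g_l-g_k)A_{kl},\qquad(Y_1+iY_2)_{kl}=\frac{2t_{kl}}\theta(X_1+iX_2)_{kl}.$$

With $\alpha=\theta m/2=\theta/\Delta^2$ and $\beta=\theta M/2$, we obtain

$$\sum(g_k-g_l)^2|A_{kl}|^2\,(t-\alpha)(\beta-t)\ge0. \tag{27}$$

We use (27) twice. The choice $g_k=\sqrt{p_k}$ produces the weight $2\tau(\cosh t-1)$. The choice $g_k=\delta_{kn}$, multiplied by $p_n$ and summed over $n$, produces $2\tau\cosh t$. A convex combination of the two gives

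$$\sum\tau\,(t-\alpha)(\beta-t)(\cosh t-\lambda)\ge0,\qquad0\le\lambda\le1. \tag{28}$$

Now take $\lambda=1/\cosh\alpha$. Appendix C proves that, under (24), there is a constant $\kappa\in[\frac23,1)$ such that for all real $t$

$$t\cosh t-h(\alpha)\sinh t\ \ge\ \frac\kappa{\beta-\alpha}\,(t-\alpha)(\beta-t)(\cosh t-\lambda). \tag{29}$$

Multiply (29) by $2\tau$ and sum. By (26) the left side becomes $R-h(\alpha)$, and by (28) the right side is nonnegative. Hence $R\ge h(\alpha)$.

For the second inequality in (6), rescale $\hat x$ by $\sqrt\theta$, so that all values of $\theta$ share the form domain $Q$. By the min-max principle $Z(\theta)$ is continuous. For $\theta'<\theta$, the Peierls–Bogoliubov inequality gives

$$\log\frac{Z(\theta')}{Z(\theta)}\ge\Big\langle V(x)-V\big(\sqrt{\theta'/\theta}\,x\big)\Big\rangle_\theta=\Big(1-\frac{\theta'}\theta\Big)R+o(\theta-\theta').$$

So the upper left derivative of $\log(\theta Z\sinh\alpha/\alpha)$ is at most $(h(\alpha)-R)/\theta\le0$. Condition (24) persists when $\theta$ is lowered, so this function is nonincreasing on $(0,\theta]$.

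The Berezin–Lieb inequality [7] states that $2\pi\theta\,\mathrm{Tr}\,e^{-V^{AW}}\le\int e^{-V}$. Here $V^{AW}$ is the Weyl operator of the ordinary convolution of $V$ with $W_0$. This convolution changes each profile by at most $\frac\theta4\max(|m_\xi|,|M_\xi|)$. Hence $\|V^{AW}-\hat V\|=O(\theta)$, and $\limsup_{\theta\to0}2\pi\theta Z\le\int e^{-V}$. This establishes our third main result:

*Every packet satisfying (22)–(24) obeys both sharp inequalities (6).*

We close with a comment on scope. Condition (23) is a profile-by-profile form of the pointwise bound $m\le\mathrm{Hess}\,V\le M$, and the numbers 49 and 32 are not claimed to be optimal. We have not decided whether (6) holds for every non-symmetric $V$ with $\mathrm{Hess}\,V\ge2/\Delta^2$.

**Appendix A:** We justify the series and limits of the first part. From (7),

$$\int(x^2)^kW_n=k!\,\theta^k\sum_{j=0}^k\binom kj\binom{n-j+k}k. \tag{30}$$

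This is a polynomial in $n$ with leading term $(2\theta n)^k$, and it is at most $(2\theta(n+k))^k$. Since $\overline W_n\ge0$, it follows that $\int|U|\overline W_n\le C(1+\theta(n+1))^k$ for any polynomially bounded $U$, with $C$ and $k$ independent of $\theta$. This applies also to $x\cdot\nabla V$. Indeed $V$ is nondecreasing and convex in $\log r$, so $0\le rV'(r)\le V(er)-V(r)$.

For admissible $U$, the monotonicity (12) gives

$$\int U\overline W_n\le U_n\le2\int U\overline W_{2n+1}-\int U\overline W_n,\qquad\text{so}\qquad|U_n|\le C'(1+\theta(n+1))^k. \tag{31}$$

Orthogonality gives $\int\overline W_n^2=1/(2\pi\theta(n+1))$. By the Cauchy–Schwarz inequality, $\overline W_n$ has mass at most $\frac12$ in the disc $x^2\le\theta(n+1)/2$. Since $V(r)$ is nondecreasing,

$$V_n\ge\int V\overline W_n\ge\tfrac12V(0)+\tfrac12V\Big(\sqrt{\theta(n+1)/2}\Big). \tag{32}$$

Thus $e^{-V_n}$ decays faster than any power of $n$, locally uniformly in $\theta>0$. Together with (11) and (31), this justifies the rearrangements and the termwise differentiations.

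Now let $\theta\to0$ with $2\theta n\to s>0$. By (30), all moments of $x^2$ under $\overline W_n$ converge to those of the uniform distribution on $[0,s]$. Hence

$$\frac1{n+1}\sum_{j\le n}U_j\to\frac1s\int_0^s\overline U(s')\,ds',$$

where $\overline U(s)$ is the mean of $U$ on the circle $x^2=s$.

By monotonicity, $U_n$ lies between the averages of $U_j$ over $(1-\eta)n<j\le n$ and over $n<j\le(1+\eta)n$. Passing to the limit and then letting $\eta\to0$ gives $U_n\to\overline U(s)$. The same holds for $V$. Dominated convergence, based on (31) and (32), now gives

$$\int Uf_\theta=2\pi\theta\sum_nU_ne^{-V_n}\to\pi\int_0^\infty\overline U(s)e^{-V(\sqrt s)}ds=\int Ue^{-V}.$$

**Appendix B:** We show that (18) implies $t_{n+1}\le t_n$. Condition (18) is scale invariant, so we may set $\theta=1$. Write $V=F(s)$ with $s=r^2$.

The function $V'$ is nonnegative and concave on $(0,\infty)$, so $0\le rV''\le V'$. Thus $H=V'-rV''$ is nonnegative, bounded near $r=0$ and polynomially bounded. Also $H'=-rV'''\ge0$.

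Put $g(s)=-s^{5/2}F''(s)=\frac14r^2H$. Then

$$g(0^+)=0,\qquad8\frac{dg}{ds}=2H+rH'\ge0,\qquad\frac d{dr}(2H+rH')=-\frac{(r^4V''')'}{r^2}\ge0.$$

So $g$ is convex and nondecreasing, and it is a positive superposition of the functions $(s-S)_+$, $S\ge0$.

For $0<S<s$, the substitution $T\to1/T$ reduces the following integral to a beta function:

$$\int_S^s\frac{(s-T)^{1/2}}{(T-S)^{1/2}\,T^2}\,dT=\frac\pi2\,\frac{s-S}{S^{3/2}s^{1/2}}.$$

For $S=0$ we have simply $(s-S)s^{-1/2}=s^{1/2}$. Consequently there is a measure $\nu\ge0$ on $[0,\infty)$ such that

$$-s^2F''(s)=s^{-1/2}g(s)=\int(s-T)_+^{1/2}\,d\nu(T). \tag{33}$$

For $0<z<1$, equation (7) gives

$$(1-z)^2\sum_nV_nz^n=(1-z)\int_0^\infty F\Big(u\,\frac{1+z}{1-z}\Big)e^{-u}du.$$

Differentiate twice in $z$ and substitute $s=u/w$. Then use (33) and (8):

$$\begin{aligned}
2\sum_n(n+1)(n+2)(t_n-t_{n+1})z^n&=-\frac4{(1+z)^3}\int_0^\infty s^2F''(s)e^{-ws}ds\\
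&=\frac{2\sqrt\pi}{(1-z^2)^{3/2}}\int e^{-wT}d\nu(T)\\
&=\frac{2\pi}{1-z^2}\sum_nz^n\int\psi_n(\sqrt T)^2\,d\nu(T).
\end{aligned}$$

All Taylor coefficients of the last expression are nonnegative, which proves the claim.

**Appendix C:** We prove (29). Condition (24) says that $\beta\le49\alpha$ or $\beta\le16$. Write

$$h=h(\alpha),\qquad T=\tanh\alpha,\qquad N(t)=t\cosh t-h\sinh t,\qquad\varepsilon=\frac{h-1}{\sinh^2\alpha},\qquad\kappa=1-\varepsilon.$$

We have $h-1\le\alpha^2/3$, and also $h-1=\mathrm{artanh}(T)/T-1\ge T^2/3$. Therefore

$$\tfrac13(1-T^2)\le\varepsilon\le\tfrac13. \tag{34}$$

*The case $t\ge0$.* Let $\Psi(t)=N(t)-\kappa(t-\alpha)(\cosh t-\lambda)$. We have $N(\alpha)=0$ and

$$N'(\alpha)=\cosh\alpha-\frac\alpha{\sinh\alpha}=\kappa(\cosh\alpha-\lambda),$$

so $\Psi(\alpha)=\Psi'(\alpha)=0$. Using $h-2\varepsilon=\varepsilon\cosh^2\alpha+1-3\varepsilon$, we find

$$\begin{aligned}
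\frac{\Psi''(t)}{\cosh t}&=\varepsilon t+\kappa\alpha-(h-2\varepsilon)\tanh t\\
&=2\varepsilon T+\varepsilon\big[t-\alpha-\cosh^2\alpha\,(\tanh t-T)\big]-(1-3\varepsilon)(\tanh t-T).
\end{aligned}$$

The square bracket is nonnegative, because $\tanh$ is concave on $[0,\infty)$. By $\tanh t\le1$ and (34),

$$\frac{\Psi''(t)}{\cosh t}\ge\varepsilon(3-T)-(1-T)\ge\tfrac13T(1-T)(2-T)>0.$$

So $\Psi$ is convex with a double zero at $\alpha$, and $\Psi\ge0$ on $[0,\infty)$. Since $t-\alpha\ge(t-\alpha)(\beta-t)/(\beta-\alpha)$, inequality (29) follows.

*The case $t=-v<0$.* Since $N$ is odd, we must show that

$$N(v)\le\frac\kappa{\beta-\alpha}(v+\alpha)(v+\beta)(\cosh v-\lambda). \tag{35}$$

For $v\le\alpha$ the left side is nonpositive, so assume $v>\alpha$.

Suppose first that $\beta\le49\alpha$. Because $\alpha/\sinh\alpha\ge\lambda$,

$$N(v)=(v-\alpha)\cosh v-\frac\alpha{\sinh\alpha}\sinh(v-\alpha)\le(v-\alpha)(\cosh v-\lambda).$$

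As $\kappa\ge\frac23$, it suffices to show $3(v-\alpha)(\beta-\alpha)\le2(v+\alpha)(v+\beta)$. The ratio $(\beta-\alpha)/(v+\beta)$ increases with $\beta$, so we may take $\beta=49\alpha$. The right side minus the left side is then $2(v-11\alpha)^2\ge0$.

Suppose next that $\beta\le16$. Expanding in powers of $v$,

$$v\cosh v-\sinh v=\frac23v(\cosh v-1)+\frac23\sum_{k\ge2}\frac{(k-1)v^{2k+1}}{(2k+1)!}.$$

We have $(2k+1)\sqrt{2k(2k-1)}\ge4k^2\ge16(k-1)$. The arithmetic-geometric mean inequality therefore gives

$$v^2(\cosh v-1)\ge\frac12\sum_{k\ge2}\Big[\frac{v^{2k}}{(2k-2)!}+\frac{v^{2k+2}}{(2k)!}\Big]\ge16\sum_{k\ge2}\frac{(k-1)v^{2k+1}}{(2k+1)!}.$$

Since $h\ge1$, we conclude that

$$N(v)\le\frac23\,v\Big(1+\frac v{16}\Big)(\cosh v-1).$$

This implies (35), because $\kappa\ge\frac23$, $\lambda\le1$ and $1+v/16\le(v+\beta)/(\beta-\alpha)$.
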